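\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\inn}{{\rm in}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Homogenization of an electropermeabilization model without truncation: strong convergence and non-uniqueness of the tissue-level limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
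\maketitle
\tableofcontents

\begin{abstract}
We consider the periodic homogenization of the electropermeabilization model of Kavian, Legu\`ebe, Poignard and Weynans. Geb\"ack, Motschan Ulander and Pettersson justified the tissue-level equations after cutting off the quadratic membrane current at a fixed voltage. We remove the cutoff. For finite-energy data in a Lipschitz domain, and on any time interval, the electric field, the membrane potential and the degree of poration converge strongly two-scale, along subsequences, to a solution of the untruncated macroscopic problem. The whole family converges as soon as one macroscopic solution is exponentially integrable. This covers uniform and nearly uniform applied fields of any strength, and all H\"older data for short times. We then show that subsequences cannot be avoided in general. For certain data satisfying all the hypotheses of the truncated theorem, the macroscopic problem has two solutions, and both are cluster points of the microscopic solutions.
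\end{abstract}

\section{Introduction}

The aim of this paper is to decide whether the electropermeabilization model of \cite{KLPW} can be homogenized with its original nonlinearity. We prove that it always can along subsequences, and that the whole family of microscopic solutions may fail to converge.

Short electric pulses make cell membranes more conductive. In \cite{KLPW} this is described by a degree of poration $X\in[0,1]$, which obeys an ordinary differential equation driven by the membrane potential $v$. The conduction current through the membrane is $(S_0+S_1X)v$. The product $Xv$ is neither Lipschitz nor monotone in the pair $(v,X)$.

For linear membranes, homogenization gives an elliptic equation with memory \cite{AABG04}. Nonlinear membrane laws without a poration variable are treated in \cite{AABG13}, and the Neu--Krassowska model is treated in \cite{AWZ} in a regime where the cell problems are linear. The closest work to ours is that of Geb\"ack, Motschan Ulander and Pettersson \cite{GMP}. They identified the scaling used below, proved that the microscopic problem is well posed, and derived the macroscopic system formally. Their convergence theorem concerns the modified current
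\begin{equation}\label{eq:cut}
S_0v+S_1X\,T_M(v),\qquad T_M(v)=\max(-M,\min(M,v)),\quad M<\infty .
\end{equation}
It assumes a $C^2$ domain, boundary data in $H^1(0,T;H^{3/2})$ and initial data in $H^{1/2}$, and it gives weak two-scale convergence of the field. They point out that an $L^\infty$ bound on $v$, uniform in the period, would make the cutoff unnecessary, but that no such bound is available. The later paper \cite{GMMP} studies a stochastic version of the model at the cell scale. We know of no homogenization result for $M=\infty$.

Our convergence proof does not use an $L^\infty$ bound. We localize the energy identity in the macroscopic variable $x$, as in the div-curl method of Murat and Tartar \cite{MT}. The defect of strong convergence then satisfies a Gr\"onwall inequality on each compact set of points $x$ on which the limit is bounded in $L^2(0,T;H^{1/2}(\Gamma))$, where $\Gamma$ is the reference membrane. These sets exhaust the domain. Time translates and cellwise stability are also used by Eden \cite{Eden} for an osmosis problem. There the cells are driven by a concentration that is strongly compact, while here they are driven by a gradient that is known at first to converge only weakly.

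The difference of two macroscopic solutions cannot be localized in this way. We prove uniqueness under exponential integrability by an argument of Yudovich type \cite{Yu}, and we show that integrability of every finite power is not enough. In the counterexample, a sequence of regions shrinks to a point. Each region releases stored charge only if it is disturbed by the field of the next smaller one, so a disturbance can arrive from infinitely small scales. Cascades from small scales produce non-uniqueness in fluid models \cite{Pal,CP}, and a perturbation that vanishes initially while keeping a finite later effect is the mechanism of \cite{HQSZ}. We share this general scheme with those works. The amplification step is specific to the membrane equations.

Section~\ref{sec:model} states the problem and the results. Section~\ref{sec:hom} proves the homogenization theorem, Section~\ref{sec:uniq} deals with uniqueness, and Section~\ref{sec:counter} contains the counterexample. A cell solution needed there is constructed in Appendix~\ref{app}.

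\section{Electropermeabilization model}\label{sec:model}

\subsection{Problem statement and homogenization result}

Let $Y=(0,1)^3$. The intracellular part $Y^c$ is a finite union of Lipschitz domains with connected boundaries and with disjoint closures contained in $Y$. We assume that $Y\setminus\overline{Y^c}$ is connected, and we write $\Gamma=\partial Y^c$. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and fix $\kappa_0>0$. Let $K_\ve$ be the set of $k\in\mathbb Z^3$ such that $\ve(k+Y^c)$ lies in $\Omega$ at distance at least $\kappa_0\ve$ from $\partial\Omega$, and put $\Gamma_\ve=\bigcup_{k\in K_\ve}\ve(k+\Gamma)$. The normal $\n$ points out of the cells, $[\,\cdot\,]$ is the inner trace minus the outer trace, and gradients are taken separately on the two sides of the membranes.

The microscopic problem on $(0,T)$ is
\begin{equation}\label{eq:micro}
\begin{aligned}
&\dv(\sigma_\ve\nabla U_\ve)=0&&\text{in }\Omega\setminus\Gamma_\ve,\\
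&[\sigma_\ve\nabla U_\ve\cdot\n]=0,\qquad [U_\ve]=\ve v_\ve&&\text{on }\Gamma_\ve,\\
&c_m\partial_tv_\ve+S_m(X_\ve)v_\ve=-\sigma_\ve\nabla U_\ve\cdot\n,\qquad \partial_tX_\ve=f(v_\ve,X_\ve)&&\text{on }\Gamma_\ve,\\
&U_\ve=g&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
with $(v_\ve,X_\ve)|_{t=0}=(V_\ve^\inn,X_\ve^\inn)$. Here $\sigma_\ve(x)=\sigma(x/\ve)$ and
\[
S_m(X)=S_0+S_1X,\qquad f(v,X)=\max\Big(\frac{\beta(v)-X}{\tau_{\rm ep}},\frac{\beta(v)-X}{\tau_{\rm res}}\Big).
\]
This is the untruncated problem of \cite{GMP}, whose potential is $w_\ve=U_\ve/\ve$.

We express two-scale convergence by unfolding \cite{CDG}. Extend a function $\varphi$ given on $\Omega$ or on $\Gamma_\ve$ by zero, and set $\widehat\varphi(x,y)=\varphi(\ve\lfloor x/\ve\rfloor+\ve y)$ for $x\in\R^3$ and $y\in Y$ or $y\in\Gamma$. Then
\[
\|\widehat\varphi\|_{L^2(\R^3\times Y)}^2=\int_\Omega\varphi^2\dd x,\qquad\text{respectively}\qquad
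\|\widehat\varphi\|_{L^2(\R^3\times\Gamma)}^2=\ve\int_{\Gamma_\ve}\varphi^2\dd S .
\]
Strong two-scale convergence is equivalent to strong $L^2$ convergence of the unfolded functions. Limit functions are extended by zero for $x\notin\Omega$. Our assumptions are the following.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\sigma$ is measurable and $Y$-periodic, and $0<\underline\sigma\le\sigma\le\overline\sigma<\infty$.
\item\label{H2} $\beta:\R\to[0,1]$ is Lipschitz, and $c_m,S_0,S_1,\tau_{\rm ep},\tau_{\rm res}>0$.
\item\label{H3} $V_\ve^\inn,X_\ve^\inn\in L^2(\Gamma_\ve)$ and $0\le X_\ve^\inn\le1$. Moreover $\widehat V_\ve^\inn\to V^\inn$ and $\widehat X_\ve^\inn\to X^\inn$ in $L^2(\R^3\times\Gamma)$.
\item\label{H4} $g\in L^2(0,T;H^{1/2}(\partial\Omega))$.
\end{enumerate}

For $\xi\in\R^3$ and $v\in H^{1/2}(\Gamma)$, let $E(\xi,v)=\xi+\nabla_y\Phi$, where $\Phi\in H^1_{\rm per}(Y\setminus\Gamma)$ satisfies
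\[
[\Phi]=v,\qquad \int_Y\sigma E(\xi,v)\cdot\nabla\psi\dd y=0\quad\text{for all }\psi\in H^1_{\rm per}(Y).
\]
The identity
\[
\int_Y\sigma E(\xi,v)\cdot E(\eta,\psi)\dd y=A\xi\cdot\eta+\xi\cdot\langle b,\psi\rangle+\eta\cdot\langle b,v\rangle+\langle\cL v,\psi\rangle
\]
defines the classical homogenized matrix $A$, a vector $b\in H^{-1/2}(\Gamma)^3$, and a symmetric nonnegative operator $\cL:H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$. The mean current is $\int_Y\sigma E(\xi,v)\dd y=A\xi+\langle b,v\rangle$. The macroscopic problem is
\begin{equation}\label{eq:macro}
\begin{aligned}
&\dv_x\big(A\nabla U+\langle b,v\rangle\big)=0\quad\text{in }\Omega,\qquad U=g\quad\text{on }\partial\Omega,\\
&c_m\partial_tv+\cL v+S_m(X)v=-b\cdot\nabla U,\qquad\partial_tX=f(v,X)\quad\text{on }\Omega\times\Gamma,
\end{aligned}
\end{equation}
with $(v,X)|_{t=0}=(V^\inn,X^\inn)$. A solution is a triple with $U\in L^2(0,T;H^1(\Omega))$, $v\in L^2((0,T)\times\Omega;H^{1/2}(\Gamma))$, $\partial_tv\in L^2((0,T)\times\Omega;H^{-1/2}(\Gamma))$ and $0\le X\le1$. This is the system derived formally in \cite{GMP}, in whose notation $U=u_{-1}+p_0$, $v=[u_0]$ and $X=X_0$.

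\begin{theorem}\label{th:main}
Assume \ref{H1}--\ref{H4}. Every sequence $\ve\to0$ has a subsequence along which, for some solution $(U,v,X)$ of \eqref{eq:macro},
\begin{enumerate}[label=(\roman*)]
\item $U_\ve\to U$ in $L^2((0,T)\times\Omega)$ and $\widehat{\nabla U_\ve}\to E(\nabla U,v)$ in $L^2((0,T)\times\R^3\times Y)$;
\item $(\widehat v_\ve,\widehat X_\ve)\to(v,X)$ in $C([0,T];L^2(\R^3\times\Gamma))$.
\end{enumerate}
All these convergences are strong. In particular, \eqref{eq:macro} has a solution for every $T$.
\end{theorem}

We call the data \emph{uniform} if $g=\bar\xi(t)\cdot x$ with $\bar\xi\in L^2(0,T)^3$, and $V^\inn,X^\inn$ do not depend on $x$. This is the parallel-plate situation. We call the data \emph{H\"older} if, for some $\alpha\in(0,1)$, we have $\partial\Omega\in C^{1,\alpha}$, $g\in L^2(0,T;C^{1,\alpha}(\overline\Omega))$ and $V^\inn,X^\inn\in C^\alpha(\overline\Omega;L^2(\Gamma))$.

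\begin{theorem}\label{th:uniq}
Assume \ref{H1}--\ref{H4}. Suppose that one solution of \eqref{eq:macro} satisfies, for some $\kappa>0$,
\begin{equation}\label{eq:exp}
\int_\Omega\exp\Big(\kappa\|V^\inn(x,\cdot)\|_{L^2(\Gamma)}+\kappa\|\nabla U(\cdot,x)\|_{L^2(0,T)}\Big)\dd x<\infty .
\end{equation}
Then it is the only solution, and the whole family converges in Theorem~\ref{th:main}. Such a solution exists
\begin{enumerate}[label=(\alph*)]
\item for uniform data and any $T$;
\item for H\"older data, if $T$ is small enough;
\item for any $T$ and all H\"older data close enough, in the above norms, to given uniform data.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:counter}
Let $\Omega$ be the unit ball, $\sigma\equiv1$, $g=0$ and $X_\ve^\inn=1$. One can choose $Y^c$ as a finite union of balls, a smooth $\beta$, the constants in \ref{H2}, a time $T$ and initial potentials $V_\ve^\inn$ so that all the hypotheses of \cite{GMP} hold, $V^\inn\in L^q(\Omega;C^1(\Gamma))$ for every $q<\infty$, and
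\[
0=\liminf_{\ve\to0}\ \ve\int_{\Gamma_\ve}(1-X_\ve(T))\dd S<\limsup_{\ve\to0}\ \ve\int_{\Gamma_\ve}(1-X_\ve(T))\dd S .
\]
For these data \eqref{eq:macro} has at least two solutions, one of which has $U=0$ and $X=1$.
\end{theorem}

\begin{remark}
By Theorem~\ref{th:counter}, the main theorem of \cite{GMP} becomes false if one simply puts $M=\infty$ in it. The example also shows that the exponential in \eqref{eq:exp} cannot be replaced by all finite powers.
\end{remark}

\begin{remark}
The proofs in Sections~\ref{sec:hom} and~\ref{ss:exp} also apply to the current \eqref{eq:cut}. In that case $|v_2|$ in \eqref{eq:key} is replaced by $|T_M(v_2)|\le M$, so the limit is always unique. This recovers the theorem of \cite{GMP} under the weaker assumptions \ref{H1}--\ref{H4}, with strong convergence of the field.
\end{remark}

\subsection{Well-posedness of the microscopic and cell problems}

We write $|\cdot|_s$ for the norm of $H^s(\Gamma)$, and $\delta v=v_1-v_2$, and so on, for differences. Fix a neighborhood $N$ of $\overline{Y^c}$ in $Y$ whose points are at distance less than $\kappa_0$ from $Y^c$. The trace and Poincar\'e inequalities, applied on both sides of each component of $\Gamma$, give
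\begin{equation}\label{eq:trace}
|[\varphi]|_{1/2}\le C\big(\|\nabla\varphi\|_{L^2(N)}+|[\varphi]|_0\big),\qquad\varphi\in H^1(N\setminus\Gamma).
\end{equation}
We also fix a bounded linear map $\ell:H^{1/2}(\Gamma)\to H^1(Y\setminus\Gamma)$ such that $[\ell v]=v$ and $\ell v=0$ outside $Y^c$.

Two inequalities will be used repeatedly. Let $0\le X_1,X_2\le1$. Since $S_m(X_1)\ge0$ and $H^{1/2}(\Gamma)\subset L^4(\Gamma)$,
\begin{equation}\label{eq:key}
\begin{aligned}
-\int_0^t\!\!\int_\Gamma\big(S_m(X_1)v_1-S_m(X_2)v_2\big)\delta v
&\le S_1\int_0^t\!\!\int_\Gamma|\delta X|\,|v_2|\,|\delta v|\\
&\le C\|v_2\|_{L^2(0,t;H^{1/2})}\|\delta v\|_{L^2(0,t;H^{1/2})}\sup_{s\le t}|\delta X(s)|_0 .
\end{aligned}
\end{equation}
If moreover $\partial_tX_i=f(v_i,X_i)$, then, because $f$ is Lipschitz in $v$ and decreasing in $X$,
\begin{equation}\label{eq:ode}
\sup_{s\le t}|\delta X(s)|_0\le|\delta X(0)|_0+C\int_0^t|\delta v|_0\dd s .
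\end{equation}
The next lemma adapts the well-posedness result of \cite[Appendix A]{GMP} to our data.

\begin{lemma}\label{lm:cell}
Let $p\in L^2(0,T;H^{-1/2}(\Gamma))$, $V\in L^2(\Gamma)$ and $0\le X^0\le1$. The problem
\[
c_m\partial_tv+\cL v+S_m(X)v=p,\qquad\partial_tX=f(v,X),\qquad(v,X)|_{t=0}=(V,X^0)
\]
has a unique solution. It satisfies $0\le X\le1$ and
\begin{equation}\label{eq:cellbound}
\|v\|_{C([0,T];L^2)}+\|v\|_{L^2(0,T;H^{1/2})}\le C\big(|V|_0+\|p\|_{L^2(0,T;H^{-1/2})}\big).
\end{equation}
If the right-hand side is at most $R$ for one of two solutions, then
\begin{equation}\label{eq:stab}
|\delta v(t)|_0^2+\int_0^t|\delta v|_{1/2}^2\le C_R\Big(|\delta V|_0^2+|\delta X^0|_0^2+\int_0^t|\delta p|_{-1/2}^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, $\cL+S_0$ is coercive on $H^{1/2}(\Gamma)$. For a given $X$ with values in $[0,1]$, the first equation is therefore a linear parabolic equation, and its solution satisfies \eqref{eq:cellbound} with $C$ independent of $X$. For a given $v$, the second equation preserves $0\le X\le1$. For two solutions of the linear equation, the energy estimate and \eqref{eq:key} give \eqref{eq:stab} with $\sup_{s\le t}|\delta X(s)|_0^2$ in place of $|\delta X^0|_0^2$. By \eqref{eq:ode}, a power of the map $X\mapsto v\mapsto X$ is thus a contraction in $C([0,T];L^2(\Gamma))$. The same two estimates and Gr\"onwall's inequality give \eqref{eq:stab}.
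\end{proof}

For fixed $\ve$, eliminating $U_\ve$ turns \eqref{eq:micro} into a problem of this form on $\Gamma_\ve$, with a bounded symmetric nonnegative operator that satisfies the same coercivity inequality \cite[Section 2.3]{GMP}. Hence \eqref{eq:micro} has a unique solution. Put $I_\ve=S_m(X_\ve)v_\ve$. For a.e.\ $t$ we have
\begin{equation}\label{eq:weak}
\int_\Omega\sigma_\ve\nabla U_\ve\cdot\nabla\varphi\dd x+\langle c_m\partial_tv_\ve+I_\ve,[\varphi]\rangle_{\Gamma_\ve}=0
\end{equation}
for all $\varphi\in H^1(\Omega\setminus\Gamma_\ve)$ that vanish on $\partial\Omega$.

\section{Homogenization}\label{sec:hom}

Fix a sequence $\ve\to0$ and an extension $G\in L^2(0,T;H^1(\Omega))$ of $g$. In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\R^3\times\Gamma)$. We put $\mathcal V=L^2(\R^3;H^{1/2}(\Gamma))$ and $E_\ve=\widehat{\nabla U_\ve}$.

\subsection{A priori estimates}

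Let $D_hu(t)=u(t+h)-u(t)$.

\begin{lemma}\label{lm:apriori}
The sequence $\widehat v_\ve$ is bounded in $L^\infty(0,T;L^2(\R^3\times\Gamma))\cap L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V^*)$, and $\nabla U_\ve$ is bounded in $L^2((0,T)\times\Omega)$. Moreover,
\begin{equation}\label{eq:transl}
\lim_{h\to0}\ \sup_\ve\int_0^{T-h}\big(\|\nabla D_hU_\ve\|_{L^2(\Omega)}^2+\|D_h\widehat v_\ve\|_{\mathcal V}^2\big)\dd t=0 .
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{eq:weak} with $U_\ve-G$ gives
\begin{equation}\label{eq:en0}
c_m\|\widehat v_\ve(t)\|^2+\underline\sigma\int_0^t\|\nabla U_\ve\|_{L^2(\Omega)}^2\le c_m\|\widehat V_\ve^\inn\|^2+C\int_0^t\|\nabla G\|_{L^2(\Omega)}^2 .
\end{equation}
The bound in $L^2(0,T;\mathcal V)$ follows from \eqref{eq:trace} in each cell. Testing with a rescaled copy of $\ell\psi$ in a single cell gives
\begin{equation}\label{eq:unf}
\langle c_m\partial_t\widehat v_\ve+\widehat I_\ve,\psi\rangle+\int_Y\sigma E_\ve\cdot\nabla\ell\psi\dd y=0\qquad\text{if }\lfloor x/\ve\rfloor\in K_\ve .
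\end{equation}
This bounds $\partial_t\widehat v_\ve$ in $L^2(0,T;\mathcal V^*)$.

Interpolation between $\mathcal V$ and $\mathcal V^*$ now gives $\int_0^{T-h}\|D_h\widehat v_\ve\|^2\le Ch$. By \eqref{eq:en0},
\[
\|D_h\widehat v_\ve(0)\|^2\le C\int_0^h\|\nabla G\|_{L^2(\Omega)}^2-2\big(D_h\widehat v_\ve(0),\widehat V_\ve^\inn\big).
\]
The right-hand side tends to zero as $h\to0$, uniformly in $\ve$. Indeed, $D_h\widehat v_\ve(0)$ is bounded in $L^2$ and is $O(h^{1/2})$ in $\mathcal V^*$, while the $\widehat V_\ve^\inn$ lie in a compact subset of $L^2$. Next we test the difference of \eqref{eq:weak} at times $t+h$ and $t$ with $D_h(U_\ve-G)$. Since $\widehat I_\ve$ is bounded in $L^2$,
\[
\int_0^{T-h}\|\nabla D_hU_\ve\|_{L^2(\Omega)}^2\le C\Big(\|D_h\widehat v_\ve(0)\|^2+h^{1/2}+\int_0^{T-h}\|\nabla D_hG\|_{L^2(\Omega)}^2\Big).
\]
Together with \eqref{eq:trace}, this proves \eqref{eq:transl}.
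\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lm:comp}
Along a subsequence, $U_\ve\to U$ strongly in $L^2((0,T)\times\Omega)$. Furthermore, $\widehat v_\ve\rightharpoonup v$ in $L^2(0,T;\mathcal V)$ and in $L^2(\R^3\times\Gamma)$ uniformly in $t$, and $E_\ve\rightharpoonup E:=E(\nabla U,v)$ and $\widehat I_\ve\rightharpoonup I$ weakly in $L^2$. The limits satisfy $U|_{\partial\Omega}=g$, $v(0)=V^\inn$ and
\begin{equation}\label{eq:limI}
\dv_xJ=0,\qquad J:=A\nabla U+\langle b,v\rangle,\qquad c_m\partial_tv+\cL v+I=-b\cdot\nabla U .
\end{equation}
\end{lemma}

\begin{proof}
Define $\Psi_\ve$ by $\widehat\Psi_\ve=\ve\,\ell\widehat v_\ve$. Then $\Psi_\ve\to0$ in $L^2$, and $\widetilde U_\ve=U_\ve-\Psi_\ve$ has no jump and equals $g$ on $\partial\Omega$. By Lemma~\ref{lm:apriori}, $\widetilde U_\ve$ is bounded in $L^2(0,T;H^1(\Omega))$, and $D_h\widetilde U_\ve\to0$ in $L^2((0,T-h)\times\Omega)$ uniformly in $\ve$. These two properties imply compactness in $L^2((0,T)\times\Omega)$ \cite[Theorem 3]{Simon}. Let $U$ be a limit point.

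By the compactness theorem for unfolded gradients \cite[Chapter 1]{CDG}, a subsequence of the unfoldings of $\nabla\widetilde U_\ve$ converges weakly to $\nabla U+\nabla_y\widetilde\Phi$, with $\widetilde\Phi\in L^2((0,T)\times\Omega;H^1_{\rm per}(Y))$. The convergences of $\widehat v_\ve$ and $\widehat I_\ve$ follow from Lemma~\ref{lm:apriori} and the Arzel\`a--Ascoli theorem. Thus $E_\ve\rightharpoonup\nabla U+\nabla_y\Phi$, where $\Phi=\widetilde\Phi+\ell v$ has jump $v$.

Test \eqref{eq:weak} with $\varphi_0(t,x)+\ve\varphi_1(t,x)\psi(x/\ve)$, where $\varphi_0,\varphi_1$ are smooth with compact support and $\psi$ is smooth and periodic. These functions have no jump. In the limit we get $\nabla U+\nabla_y\Phi=E(\nabla U,v)$ and $\dv_xJ=0$. The last equation in \eqref{eq:limI} is the limit of \eqref{eq:unf}.
\end{proof}

\subsection{Proof of the homogenization result}

Let $X$ solve $\partial_tX=f(v,X)$ with $X(0)=X^\inn$, where $v$ is the weak limit just found. Put $\delta v=\widehat v_\ve-v$, $\delta E=E_\ve-E$ and $\delta X=\widehat X_\ve-X$.

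\emph{Step 1: the localized energy.} Let $\phi\in C^1(\R^3)$ be nonnegative and bounded, with bounded gradient. Testing \eqref{eq:weak} with $\phi(U_\ve-G)$ and unfolding, we obtain
\begin{multline}\label{eq:loc}
\frac{c_m}2\int\phi|\widehat v_\ve|_0^2\dd x\Big|_0^t+\int_0^t\!\!\int\phi\Big(\int_Y\sigma|E_\ve|^2+\int_\Gamma\widehat I_\ve\widehat v_\ve\Big)\dd x\dd s\\
=\int_0^t\!\!\int_\Omega\sigma_\ve\nabla U_\ve\cdot\big(\phi\nabla G-(U_\ve-G)\nabla\phi\big)\dd x\dd s+O(\ve).
\end{multline}
We have $\sigma_\ve\nabla U_\ve\rightharpoonup J$ weakly, $U_\ve\to U$ strongly and $\dv_xJ=0$. Hence the right-hand side tends to $\int_0^t\int_\Omega\phi\,J\cdot\nabla U$. Test the last equation in \eqref{eq:limI} with $\phi v$, and use
\[
\int_Y\sigma|E|^2\dd y=J\cdot\nabla U+\langle\cL v+b\cdot\nabla U,v\rangle .
\]
This shows that $\int_0^t\int_\Omega\phi\,J\cdot\nabla U$ equals the left-hand side of \eqref{eq:loc} with $(v,E,I)$ in place of $(\widehat v_\ve,E_\ve,\widehat I_\ve)$. The weak convergences therefore imply, for each $t$,
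\[
\frac{c_m}2\int\phi|\delta v(t)|_0^2\dd x+\int_0^t\!\!\int\phi\Big(\int_Y\sigma|\delta E|^2+\int_\Gamma\big(\widehat I_\ve-S_m(X)v\big)\delta v\Big)\dd x\dd s\longrightarrow0 .
\]
By the first inequality in \eqref{eq:key},
\begin{equation}\label{eq:defect}
\frac{c_m}2\int\phi|\delta v(t)|_0^2\dd x+\underline\sigma\int_0^t\!\!\int\phi\int_Y|\delta E|^2\le S_1\int_0^t\!\!\int\phi\int_\Gamma|\delta X|\,|v|\,|\delta v|+o(1).
\end{equation}

\emph{Step 2: restriction to compact sets.} Since $|\delta X|\le1$ and $\delta v$ is bounded in $L^2$, every measurable set $B\subset\R^3$ satisfies
\begin{equation}\label{eq:equi}
\int_0^T\!\!\int_B\int_\Gamma|\delta X|\,|v|\,|\delta v|\le C\|v\|_{L^2((0,T)\times B\times\Gamma)},
\end{equation}
with $C$ independent of $\ve$. Let $K\subset\Omega$ be compact. Apply \eqref{eq:defect} with functions $\one_K\le\phi_j\le1$ whose supports shrink to $K$. By \eqref{eq:equi}, inequality \eqref{eq:defect} also holds for $\phi=\one_K$.

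\emph{Step 3: Gr\"onwall's inequality.} The function
\begin{equation}\label{eq:m}
m(x)=\|v(\cdot,x,\cdot)\|_{L^2(0,T;H^{1/2}(\Gamma))}
\end{equation}
is finite almost everywhere. Take a compact set $K\subset\Omega$ on which $m\le R$. For small $\ve$ and $x\in K$ we have $\lfloor x/\ve\rfloor\in K_\ve$. Applying \eqref{eq:trace} to $y\mapsto\ve^{-1}\widehat U_\ve-y\cdot\nabla U-\Phi$ gives
\[
|\delta v|_{1/2}\le C\big(\|\delta E\|_{L^2(Y)}+|\delta v|_0\big).
\]
We now use \eqref{eq:key} and \eqref{eq:ode} at each $x\in K$, followed by Young's inequality. Then \eqref{eq:defect} becomes
\[
\int_K|\delta v(t)|_0^2\dd x+\int_0^t\!\!\int_K\int_Y|\delta E|^2\le C_R\int_0^t\!\!\int_K|\delta v|_0^2\dd x\dd s+o(1).
\]
By Fatou's lemma, the bounded function $a(t)=\limsup_\ve\int_K|\delta v(t)|_0^2\dd x$ satisfies $a(t)\le C_R\int_0^ta$. Hence $a=0$, and $\delta v\to0$ in $L^2((0,T)\times K\times\Gamma)$.

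\emph{Step 4: conclusion.} We can choose $K$ and $R$ so that $|\Omega\setminus K|$ is arbitrarily small. By Step 3 and \eqref{eq:equi}, the right-hand side of \eqref{eq:defect} with $\phi=1$ tends to zero. Thus $\delta E\to0$ in $L^2$, and $\|\delta v(t)\|\to0$ for each $t$. By \eqref{eq:ode}, $\sup_t\|\delta X(t)\|\to0$, since the boundary layer in which \eqref{eq:ode} does not apply has vanishing measure. It follows that $\widehat I_\ve\to S_m(X)v$ strongly, so $(U,v,X)$ solves \eqref{eq:macro}.

Finally, the integrands in \eqref{eq:loc} with $\phi=1$ now converge in $L^1(0,T)$. Hence $\|\widehat v_\ve(t)\|\to\|v(t)\|$ uniformly in $t$. Since the weak convergence is also uniform and $v$ is continuous in $L^2$, we get $\sup_t\|\delta v(t)\|\to0$. This proves Theorem~\ref{th:main}. \qed

\section{Uniqueness for the macroscopic problem}\label{sec:uniq}

In this section we prove Theorem~\ref{th:uniq}.

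\subsection{Exponentially integrable solutions}\label{ss:exp}

Let $(U_i,v_i,X_i)$, $i=1,2$, be solutions with the same data, and let the second satisfy \eqref{eq:exp}. Define $m$ by \eqref{eq:m} with $v=v_2$. By \eqref{eq:cellbound} and \eqref{eq:exp}, there is $\kappa'>0$ such that
\[
\|m\one_{m>R}\|_{L^2(\Omega)}\le Ce^{-\kappa'R}\qquad\text{for all }R>0 .
\]
Put $z(t)=\|\delta v(t)\|_{L^2(\Omega\times\Gamma)}$ and $\chi(t,x)=\sup_{s\le t}|\delta X(s,x,\cdot)|_0$. Test the differences of the equations with $\delta U$ and $\delta v$ and add. By \eqref{eq:key},
\[
\frac{c_m}2z(t)^2+\int_0^t\!\!\int_\Omega\int_Y\sigma|E(\nabla\delta U,\delta v)|^2\le C\int_\Omega m\,\chi(t,\cdot)\,\|\delta v\|_{L^2(0,t;H^{1/2})}\dd x .
\]
Using \eqref{eq:trace} and the inequalities of Young and Gr\"onwall, we get $z(t)\le C\|m\chi(t,\cdot)\|_{L^2(\Omega)}$. We estimate $\chi$ by \eqref{eq:ode} where $m\le R$, and by a constant elsewhere. This gives
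\[
z(t)\le CR\int_0^tz+Ce^{-\kappa'R},\qquad\text{hence}\qquad z(t)\le Ce^{(Ct-\kappa')R}.
\]
Letting $R\to\infty$ shows that $z=0$ for $t<\kappa'/C$. The constants do not depend on the starting time, so finitely many repetitions give $v_1=v_2$ on $[0,T]$. Then also $X_1=X_2$ and $U_1=U_2$. Convergence of the whole family follows from Theorem~\ref{th:main}.

\subsection{Uniform and H\"older data}

For uniform data, take $U=\bar\xi(t)\cdot x$ and let $(v,X)$ be given by Lemma~\ref{lm:cell} with $p=-b\cdot\bar\xi$. This proves (a).

For (b) and (c), put $\mathcal K(\xi,V,X^0)=\langle b,v\rangle$, where $v$ is given by Lemma~\ref{lm:cell} with $p=-b\cdot\xi$. Let $L^2_\lambda$ be the space $L^2(0,T)$ with norm $\|e^{-\lambda t}\,\cdot\,\|_{L^2}$. Suppose that $\|\xi_i\|_{L^2}+|V_i|_0\le R$ for $i=1,2$. Integrating \eqref{eq:stab} against the probability measure that has density $2\lambda e^{-2\lambda t}$ on $(0,T)$ and mass $e^{-2\lambda T}$ at $T$, we find
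\[
\int_0^Te^{-2\lambda t}\big(2\lambda|\delta v|_0^2+|\delta v|_{1/2}^2\big)\dd t\le C_R\big(\|\delta\xi\|_{L^2_\lambda}^2+|\delta V|_0^2+|\delta X^0|_0^2\big).
\]
Since $L^2$ is dense in $H^{-1/2}$, we have $|\langle b,v\rangle|\le\eta|v|_{1/2}+C_\eta|v|_0$ for every $\eta>0$. So for every $\theta>0$ there is $\lambda=\lambda(R,\theta)$, which need not be changed when $T$ is decreased, such that
\begin{equation}\label{eq:K}
\|\delta\mathcal K\|_{L^2_\lambda}\le\theta\big(\|\delta\xi\|_{L^2_\lambda}+|\delta V|_0+|\delta X^0|_0\big).
\end{equation}

Define $\Pi D=\nabla\varphi$, where $\varphi\in H^1_0(\Omega)$ solves $\dv(A\nabla\varphi)=\dv D$. The operator $\Pi$ annihilates constants. It is bounded on $L^2(\Omega)$, and on $C^\alpha(\overline\Omega)$ by the Schauder estimates \cite[Theorems 8.33, 8.34]{GT}. Pairing with unit vectors of $L^2_\lambda$ shows that it is bounded on $C^\alpha(\overline\Omega;L^2_\lambda)$, uniformly in $\lambda$ and $T$. Let $C_\Pi$ bound all these norms, and take $\theta=1/(3C_\Pi)$.

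Let $p_0$ solve $\dv(A\nabla p_0)=0$ with boundary value $g$. Solving \eqref{eq:macro} amounts to finding a fixed point $\xi=\nabla U$ of
\[
\xi\longmapsto\nabla p_0-\Pi\,\mathcal K(\xi,V^\inn,X^\inn).
\]
Let $(\bar\xi,\bar V,\bar X)$ be uniform data. Let $d$ be the sum of the norm of $\nabla p_0-\bar\xi$ in $C^\alpha(\overline\Omega;L^2(0,T))$ and the norms of $V^\inn-\bar V$ and $X^\inn-\bar X$ in $C^\alpha(\overline\Omega;L^2(\Gamma))$. Suppose that
\begin{equation}\label{eq:small}
\|\bar\xi\|_{L^2}+|\bar V|_0+3de^{\lambda T}\le R .
\end{equation}
Then \eqref{eq:K} applies at every $x$ for all $\xi$ in the ball $\|\xi-\bar\xi\|_{C^\alpha(\overline\Omega;L^2_\lambda)}\le2d$. Comparing two points $x$, and comparing one point with the uniform data, we get
\[
\|\mathcal K(\xi,V^\inn,X^\inn)-\mathcal K(\bar\xi,\bar V,\bar X)\|_{C^\alpha(\overline\Omega;L^2_\lambda)}\le3\theta d .
\]
Hence the map sends the ball into itself. It is a contraction in $L^2(\Omega;L^2_\lambda)$, in which the ball is closed. The fixed point is bounded in $x$, so it satisfies \eqref{eq:exp}.

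It remains to check \eqref{eq:small}. For (b), take zero uniform data, $R=9d$ and $T\le1/\lambda$. For (c), take $R=\|\bar\xi\|_{L^2}+|\bar V|_0+1$ and $d\le e^{-\lambda T}/3$. \qed

\section{Failure of convergence of the whole family}\label{sec:counter}

In this section we prove Theorem~\ref{th:counter}. We take $\Omega=B(0,1)$, $g=0$, $\sigma\equiv1$, $X^\inn=1$, $c_m=S_0=S_1=\tau_{\rm ep}=1$ and $\tau_{\rm res}=2$. Then $A$ is the identity and $b=\n$.

The idea is as follows. In a ball $B_n$ the membrane potential is large, but it creates no macroscopic field. Around a time $t_n$ it comes close to the poration threshold on a small patch of $\Gamma$, without crossing it. A field of order one can push it across, and then $X$ drops slightly on the patch. When the potential has grown large again, this change in $X$ produces a strong dipole field. That field triggers the much larger ball $B_{n-1}$ at the later time $t_{n-1}$.

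\subsection{The data}

The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lm:profile}
There are a finite union of balls $Y^c$ that is invariant under the symmetries of the cube $Y$, a point $y_0\in\Gamma$, constants $T_0\in(0,1/4]$ and $0<c_0\le C_0$, and a function $P\in C^\infty(\R\times\Gamma)$ such that $\partial_tP+\cL P=0$, $\int_\Gamma P\,\n\dd S=0$ and
\[
2c_0\big(t^2+|y-y_0|^6\big)\le P(t,y)\le C_0\big(t^2+|y-y_0|^6\big)\qquad\text{for }|t|\le T_0,\ y\in\Gamma .
\]
\end{lemma}

We fix this geometry and put $\mathbf e=\n(y_0)$. Four parameters will be chosen in this order: $\nu\in(0,1]$; then $\gamma\in(0,1/32]$; then $T\in(0,T_0]$ with $(1+\gamma)e^{-2T}\ge1$; and finally a large integer $n_0$. Constants $c,C$ depend only on the geometry and on $P$. By $o(1)$ we mean a quantity that tends to zero as $n_0\to\infty$, uniformly in the indices $n$ and $N$ below.

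Let $\beta$ be smooth, even and nondecreasing on $\R_+$, with $\beta=0$ on $[0,1-\gamma]$ and $\beta=1$ on $[1,\infty)$. For $n\ge n_0$ put
\[
t_n=4^{-n},\qquad\mu_n=t_n^{-30},\qquad r_{n_0}=t_{n_0},\qquad r_{n+1}^3=\nu t_nr_n^3,\qquad B_n=B(4r_n\mathbf e,r_n).
\]
We take $n_0$ so large that $2t_{n_0}\le T$, $B_n\subset B(0,1/4)$ and $r_{n+1}\le r_n/5$. Then $\dist(B_m,B_n)\ge2r_n$ for $m>n$. Also $\sum_n\mu_n^qr_n^3<\infty$ for every $q$. Let $\cO=\bigcup_nB_n$ and $\cO_N=\bigcup_{n\le N}B_n$. Define
\[
a_n(t,y)=e^{-2t}\big(1+\gamma+\mu_nP(t-t_n,y)\big),\qquad\varrho_n(t,y)=\mu_n\big((t-t_n)^2+|y-y_0|^6\big).
\]
Then $\partial_ta_n+(\cL+2)a_n=0$, and for $0\le t\le T$
\begin{equation}\label{eq:an}
1+c_0\varrho_n\le a_n\le1+\gamma+C_0\varrho_n .
\end{equation}
The initial potential is
\[
V^\inn(x,y)=\begin{cases}a_n(0,y),&x\in B_n,\\ \Lambda(\dist(x,\cO)),&x\notin\cO,\end{cases}
\qquad\Lambda(d)=8+8\inf_{p=2,3,\dots}K_pd^{-3/p},
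\]
where the constants $K_p$ will be fixed in Lemma~\ref{lm:outside}.

Outside the doubled balls $2B_n$ we have $\dist(x,\cO)\ge|x|/6$. For $s<1$, the integral of $\dist(x,\cO)^{-s}$ over $2B_n\setminus B_n$ is at most $C_sr_n^{3-s}$. Hence $V^\inn\in L^q(\Omega;C^1(\Gamma))$ for all $q<\infty$. The function $e^{-t(\cL+2)}V^\inn$ is at least $1$ and is orthogonal to $\n$. Therefore
\begin{equation}\label{eq:dark}
U=0,\qquad v=e^{-t(\cL+2)}V^\inn,\qquad X=1
\end{equation}
is a solution of \eqref{eq:macro}.

For $N\ge n_0$, let $V_N$ equal $V^\inn-\frac14$ on $B_N$, equal $\Lambda(r_N)$ on the balls $B_m$ with $m>N$, and equal $V^\inn$ elsewhere. Since $\Lambda(r_N)^2\le{\rm const}\cdot r_N^{-1}$, we have $V_N\to V^\inn$ in $L^2(\Omega;C^1(\Gamma))$. Moreover $V_N\ge\Lambda(\dist(x,\cO_N))$ outside $\cO_N$.

\subsection{Linear response of the tissue}

Let $(U,v,X)$ be \emph{any} solution of \eqref{eq:macro} with initial potential $V_N$. Put
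\[
Z=1-X,\qquad\zeta=1-\beta(v),\qquad F=Zv,\qquad\bar v=e^{-t(\cL+2)}V_N .
\]
Note that $\zeta=0$ where $v\ge1$. The equation for $X$ gives $\zeta/2-Z\le\partial_tZ\le\zeta$, so
\begin{equation}\label{eq:Z}
\frac16\int_0^t\zeta\dd s\le Z(t)\le\int_0^t\zeta\dd s .
\end{equation}
Let $\|\cdot\|_p$ be the norm of $L^p(\Omega;L^2(\Gamma))$.

\begin{lemma}\label{lm:G}
We have $v=\bar v+\cG F$, where $\cG$ is a linear operator depending only on the geometry, and
\begin{equation}\label{eq:Gp}
\|\cG F(t)\|_p\le C_p\int_0^t\|F(s)\|_p\dd s,\qquad2\le p<\infty .
\end{equation}
If $F$ is supported in $x'\in K$ for a compact set $K\subset B(0,1/2)$, then for $x\notin K$
\[
\cG F(t,x,y)=\int_0^t\!\!\int_K\int_\Gamma\mathsf k(t-s,x,x',y,y')F(s,x',y')\dd S_{y'}\dd x'\dd s .
\]
The kernel is smooth for $x\ne x'$. With $z=x-x'$ and $\hat z=z/|z|$, it satisfies
\begin{equation}\label{eq:kernel}
\mathsf k(\tau,x,x',y,y')=\frac{\tau}{4\pi|z|^3}\Big(\n(y)\cdot\n(y')-3\big(\hat z\cdot\n(y)\big)\big(\hat z\cdot\n(y')\big)+O(\tau+|z|^3)\Big).
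\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=\nabla U$ and $\mathbf m(t)=e^{-t(\cL+2)}\n$. The function $\mathbf m$ is smooth on $[0,1]\times\Gamma$. Since $S_m(X)=2-Z$, Duhamel's formula gives
\[
v-\bar v=\int_0^te^{-(t-s)(\cL+2)}F(s)\dd s-\mathbf m*\xi ,
\]
where $*$ is convolution in time and the vectors are paired by the scalar product. By cubic symmetry, the matrix $\int_\Gamma\n\otimes\mathbf m(t)\dd S$ is a scalar $k(t)$ times the identity. Hence the mean current is
\[
J=\xi-k*\xi+D,\qquad D(t,x)=\int_0^t\!\!\int_\Gamma\mathbf m(t-s,y')F(s,x,y')\dd S_{y'}\dd s .
\]
The operator $\Pi$ of Section~\ref{sec:uniq} is now the orthogonal projection onto $\nabla H_0^1(\Omega)$. From $\Pi J=0$ and $\Pi\xi=\xi$ we get $\xi=-\Pi D-k_1*\Pi D$, where $k_1$ is the smooth resolvent kernel of $k$. Thus
\[
\cG F=\int_0^te^{-(t-s)(\cL+2)}F(s)\dd s+(\mathbf m+k_1*\mathbf m)*\Pi D .
\]
The Calder\'on--Zygmund estimate says that $\Pi$ is bounded on $L^p(\Omega)$, which gives \eqref{eq:Gp}. The first term of $\cG F$ is local in $x$. By the formula for the Green function of the ball, the kernel of $\Pi$ is $({\rm Id}-3\hat z\otimes\hat z)/(4\pi|z|^3)$ plus a function that is smooth and bounded for $|x'|\le1/2$. Since $\mathbf m(\tau)=\n+O(\tau)$, we obtain \eqref{eq:kernel}.
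\end{proof}

\begin{lemma}\label{lm:outside}
The constants $K_p$ can be chosen independently of $N$ so that $F=0$ for $x\notin\cO_N$.
\end{lemma}

\begin{proof}
Put $u=v-\bar v$. Outside $\cO_N$ we have $\bar v\ge\Lambda(\dist(x,\cO_N))/2\ge4$, and $\bar v$ decreases in time. There $\zeta\le2|u|/\bar v$, so $Z\bar v\le2\int_0^t|u|$ by \eqref{eq:Z}. We can therefore write
\[
F=Z\bar v\one_{\cO_N}+Zu+\int_0^t\vartheta(t,s,x,y)u(s)\dd s,\qquad|\vartheta|\le2 .
\]
With $Z$ and $\vartheta$ frozen, $u=\cG F$ is a linear Volterra equation. By \eqref{eq:Gp}, it has a unique solution in $L^\infty(0,T;L^p(\Omega;L^2(\Gamma)))$ for each $p\ge2$. Since $|\bar v|\le C\mu_n$ on $B_n$ for $n\le N$, the norm $\sup_t\|F(t)\|_p$ is bounded independently of $N$ and of $\Lambda$.

By \eqref{eq:kernel} and H\"older's inequality, $u'=\cG(F\one_{\cO_N})$ satisfies
\[
|u'|\le K_p\dist(x,\cO_N)^{-3/p}\qquad\text{outside }\cO_N,
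\]
with $K_p$ independent of $N$ and $\Lambda$. We use these constants to define $\Lambda$. Then $|u'|\le\bar v/4$ outside $\cO_N$.

Let $u''=u-u'=\cG(F\one_{\Omega\setminus\cO_N})$. Outside $\cO_N$, the inequality $v<1$ forces $|u''|\ge\bar v/2$. Hence $\zeta\le2|u''|/\bar v$ and
\[
|F|\le Z\Big(\frac54\bar v+|u''|\Big)\le\frac52\int_0^t|u''|\dd s+|u''|\qquad\text{outside }\cO_N .
\]
By \eqref{eq:Gp} with $p=2$ and Gr\"onwall's inequality, $u''=0$. Thus $F=0$ outside $\cO_N$.
\end{proof}

\subsection{Amplification in one ball}

Let $F_n=F\one_{B_n}$. For $n_0\le n\le N$ and $x\in B_n$ we now have
\[
v=a_n+h_n+q_n,\qquad q_n=\cG F_n,\qquad h_n=\sum_{m\le N,\ m\ne n}\cG F_m-\tfrac14e^{-2t}\one_{n=N}.
\]
Here $h_n$ is the incoming signal and $q_n$ is the ball's own contribution. Let $\|\cdot\|_{(p)}$ be the norm of $L^p(B_n\times\Gamma)$ for the measure $|B_n|^{-1}\dd x\dd S$. In $(0,T)\times\Gamma$ and in $\Gamma$, respectively, define
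\[
W_n'=\{C_0\varrho_n\le\gamma\}\subset W_n=\{c_0\varrho_n\le2\},\qquad\Sigma_n=\{c_0\mu_n|y-y_0|^6\le2\}.
\]
On $W_n$ we have $|t-t_n|\le C\mu_n^{-1/2}\le t_n/8$. Also $|\Sigma_n|\le C\mu_n^{-1/3}$ and $|W_n'|\ge c(\gamma/\mu_n)^{5/6}$.

\begin{lemma}\label{lm:ball}
Suppose that
\begin{equation}\label{eq:boot}
|h_n|\le\tfrac12+\tfrac14c_0\mu_n(t-t_n)^2\qquad\text{on }[0,t^*]\times B_n\times\Gamma .
\end{equation}
Then, for $t\le t^*$, we have $F_n=F_n^++F_n'$, where $F_n^+\ge0$ is supported in $y\in\Sigma_n$ and
\begin{equation}\label{eq:upper}
\|F_n^+(t)\|_{(1)}\le C\mu_n^{1/6}t^2\one_{t\ge t_n/2},\qquad\|F_n'(t)\|_{(1)}\le C\mu_n^{-1/3}t^2\one_{t\ge t_n/2}.
\end{equation}
Suppose in addition that $t^*=T$ and that $h_n\le-4\gamma$ for $x\in B_n$ and $(t,y)\in W_n'$. Then, for $2t_n\le t\le T$,
\begin{equation}\label{eq:lower}
\|Z(t)\one_{\Sigma_n}\|_{(1)}\ge c(\gamma/\mu_n)^{5/6},\qquad\|F_n^+(t)\|_{(1)}\ge c\gamma^{5/6}\mu_n^{1/6}t^2 .
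\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$ except in $t_n$. Put
\[
\omega=1+\varrho,\qquad\alpha(t)=1+\mu(t-t_n)_+^2,\qquad\iota(t)=\one_{t\ge t_n/2}.
\]
The function $\alpha$ is nondecreasing in $t$, and $\omega-\alpha$ is nonnegative and nonincreasing in $t$. Hence
\begin{equation}\label{eq:ratio}
\omega(t,y)/\omega(s,y)\le\alpha(t)/\alpha(s)\qquad\text{for }s\le t .
\end{equation}
By \eqref{eq:an} and \eqref{eq:boot}, we have $c\omega\le a+h\le C\omega$ everywhere, and $a+h-1\ge c\omega$ outside $W$. So, outside $W$, the inequality $\zeta>0$ implies $|q|\ge c\omega$. Using \eqref{eq:Z}, \eqref{eq:ratio} and the fact that $\omega\le C$ on $W$, we obtain for $j=1$ and for $j=2$
\begin{equation}\label{eq:Zomega}
\frac{Z\omega}{\alpha}(t)\le C\mu^{-1/2}\iota(t)\one_\Sigma+C\int_0^t\Big(\frac{|q|}\alpha\Big)^j\dd s .
\end{equation}

Let $Q=\|q\|_{(2)}/\alpha$. By \eqref{eq:Gp} and the monotonicity of $\alpha$, we have $Q(t)\le C\int_0^t\|F\|_{(2)}/\alpha$. Since $|F|\le CZ\omega+|q|$, inequality \eqref{eq:Zomega} with $j=1$ gives
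\[
\|F(t)\|_{(2)}/\alpha(t)\le C\mu^{-2/3}\iota(t)+C\int_0^tQ\dd s+Q(t).
\]
By Gr\"onwall's inequality, and then by \eqref{eq:Zomega} again together with $\omega\ge\alpha$,
\begin{equation}\label{eq:Q}
Q+\|Z\|_{(2)}\le C\mu^{-2/3}\iota .
\end{equation}
Put $F^+=Z(a+h)\one_\Sigma$ and $F'=Z(a+h)\one_{\Gamma\setminus\Sigma}+Zq$. From \eqref{eq:Zomega} with $j=2$ and from \eqref{eq:Q} we get
\[
\|F^+\|_{(1)}\le C\alpha\mu^{-5/6}\iota,\qquad\|F'\|_{(1)}\le C\alpha\mu^{-4/3}\iota .
\]
Since $\alpha\iota\le C\mu t^2$, this proves \eqref{eq:upper}.

Now let $(t,y)\in W'$. Then $1\le a\le1+2\gamma$ and $-3/4\le h\le-4\gamma$. Wherever $|q|\le\gamma$, we therefore have $0\le v\le1-\gamma$, that is, $\zeta=1$. By \eqref{eq:Q} and Chebyshev's inequality, the part of $W'\times B_n$ on which $|q|>\gamma$ has normalized measure at most $C\gamma^{-2}\mu^{-1/2}\mu^{-4/3}$. This is less than $|W'|/2$ when $n_0$ is large. The first bound in \eqref{eq:lower} now follows from \eqref{eq:Z}. The second follows because $a+h\ge c\mu t^2$ for $t\ge2t_n$.
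\end{proof}

\subsection{The cascade}

\begin{lemma}\label{lm:cascade}
The parameters can be chosen so that, for some $z_*>0$, every solution of \eqref{eq:macro} with initial potential $V_N$, for any $N\ge n_0$, satisfies
\[
\int_\Omega\int_\Gamma(1-X(T))\dd S\dd x\ge z_* .
\]
\end{lemma}

\begin{proof}
\emph{Upper bounds.} Let $t^*\le T$ be the largest time up to which \eqref{eq:boot} holds for all $n\le N$. The finitely many functions $h_n$ are continuous in $t$, uniformly in $(x,y)$, and $|h_n(0)|\le1/4$. Recall that $\mu_m^{1/6}=t_m^{-5}$. By \eqref{eq:kernel} and \eqref{eq:upper}, for $t\le t^*$, $x\in B_n$ and $m\ne n$,
\begin{equation}\label{eq:cross}
|\cG F_m|\le C\min\{1,r_m^3/r_n^3\}\,t_m^{-5}\,t^4\,\one_{t\ge t_m/2}.
\end{equation}
Since $r_{m+1}^3/r_m^3=\nu t_m$, the sum of these terms over $m>n$ is at most $C_1\nu(t/t_n)^4$, and the terms with $m\ge n+2$ contribute $o(1)(t/t_n)^4$. The sum over $m<n$ vanishes for $t<2t_n$ and is at most $Ct_n^{-5}t^4$ afterwards.

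Fix $\nu$ so that $16C_1\nu\le1/8$. For $t\le2t_n$ we then have $|h_n|\le3/8$. For $t\ge2t_n$ and large $n_0$,
\[
|h_n|\le\tfrac14+Ct_n^{-5}t^2\le\tfrac38+\tfrac18c_0\mu_n(t-t_n)^2 .
\]
This improves \eqref{eq:boot} strictly, so $t^*=T$.

\emph{Lower bounds.} We prove \eqref{eq:lower} by descending induction on $n$. On $W_N'$ we have $h_N=-\frac14e^{-2t}\le-4\gamma$, so \eqref{eq:lower} holds for $n=N$.

Suppose that it holds for $n+1$, and let $x\in B_n$ and $(t,y)\in W_n'$. For $x'\in B_{n+1}$ we have $z=x-x'\in B(4r_n\mathbf e,2r_n)$. Hence $(\hat z\cdot\mathbf e)^2\ge3/4$ and $|z|\le6r_n$. For $y'\in\Sigma_{n+1}$, both $\n(y)$ and $\n(y')$ equal $\mathbf e+o(1)$. By \eqref{eq:kernel}, it follows that $\mathsf k\le-c(t-s)r_n^{-3}$ on the support of $F_{n+1}^+$. Since $F_{n+1}^+\ge0$, $2t_{n+1}=t_n/2$ and $t\ge7t_n/8$, we get
\[
\cG F_{n+1}^+\le-c\,\frac{r_{n+1}^3}{r_n^3}\,\gamma^{5/6}t_{n+1}^{-5}\int_{t_n/2}^t(t-s)s^2\dd s\le-c_1\nu\gamma^{5/6}.
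\]
The other contributions to $h_n$ are small. By \eqref{eq:upper}, $|\cG F_{n+1}'|\le C\mu_{n+1}^{-1/2}=o(1)$. By \eqref{eq:cross}, the balls with $m\ge n+2$ contribute $o(1)$, and those with $m<n$ contribute nothing.

Fix $\gamma$ so that $c_1\nu\gamma^{5/6}\ge5\gamma$, then fix $T$, and then take $n_0$ large. We obtain $h_n\le-4\gamma$ on $W_n'$, and Lemma~\ref{lm:ball} gives \eqref{eq:lower} for $n$.

The case $n=n_0$ proves the lemma, with $z_*=c|B_{n_0}|(\gamma/\mu_{n_0})^{5/6}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:counter}}

For $V\in L^2(\Omega;H^{1/2}(\Gamma))$, define microscopic data by
\[
(\mathcal A_\ve V)(\ve k+\ve y)=\ve^{-3}\int_{\ve(k+Y)}V(x,y)\dd x,\qquad k\in K_\ve,\ y\in\Gamma .
\]
The maps $V\mapsto\widehat{\mathcal A_\ve V}$ are contractions in $L^2$ and converge strongly to the identity. Applying $\ell$ in each cell extends $\mathcal A_\ve V$ to the cells, with gradient bounded in $L^2$ by $C\ve^{-1}\|V\|_{L^2(\Omega;H^{1/2})}$. This is the additional bound on the initial data required in \cite{GMP}. Let
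\[
z_\ve(V)=\ve\int_{\Gamma_\ve}(1-X_\ve(T))\dd S ,
\]
where $X_\ve$ comes from the solution of \eqref{eq:micro} with initial data $(\mathcal A_\ve V,1)$. By Theorem~\ref{th:main} and Lemma~\ref{lm:cascade}, $\liminf_{\ve\to0}z_\ve(V_N)\ge z_*$ for each $N$.

Let $V_N^0$ equal $V^\inn$ at those $x$ where $\sup_yV^\inn(x,y)\le N$, and equal $8$ at the other points. Then $V_N^0\to V^\inn$ in $L^2(\Omega;C^1(\Gamma))$. Formula \eqref{eq:dark}, with $V_N^0$ in place of $V^\inn$, gives a solution that satisfies \eqref{eq:exp}. By Theorem~\ref{th:uniq}, $z_\ve(V_N^0)\to0$ as $\ve\to0$ for each $N$.

Choose $\ve_N\downarrow0$ strictly decreasing, so that $z_{\ve_N}(V_N)\ge z_*/2$ for even $N$ and $z_{\ve_N}(V_N^0)\le1/N$ for odd $N$. Let $V^\inn_{\ve_N}$ be $\mathcal A_{\ve_N}V_N$ for even $N$ and $\mathcal A_{\ve_N}V_N^0$ for odd $N$. For all other $\ve$, let $V_\ve^\inn=\mathcal A_\ve V^\inn$. These data converge strongly two-scale to $V^\inn$ and satisfy the hypotheses of \cite{GMP}. The lower limit in Theorem~\ref{th:counter} is $0$, and the upper limit is at least $z_*/2$.

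Applying Theorem~\ref{th:main} along even $N$ gives a solution of \eqref{eq:macro} with $X(T)\not\equiv1$. It differs from \eqref{eq:dark}. \qed

\section*{Conclusions}

The tissue-level system of \cite{GMP} describes every cluster point of the original, untruncated model. This needs only finite-energy data, and the convergence is strong in all variables. The cutoff matters only for uniqueness of the limit. Without it, uniqueness holds under exponential integrability and can fail for initial potentials that lie in every $L^q$ with $q<\infty$.

One question is not settled here. The initial potential in our counterexample is unbounded. We do not know whether large smooth data that are far from uniform can lead to non-uniqueness at a later time. By Theorem~\ref{th:uniq}, this could happen only if \eqref{eq:exp} fails for every $\kappa>0$.

\appendix
\section{Construction of the cell profile}\label{app}

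We prove Lemma~\ref{lm:profile}. Let $\mathsf G$ be the group of the $48$ symmetries of the cube $Y$. Choose balls $O_1,O_2,O_3$ whose $144$ images under $\mathsf G$ have disjoint closures contained in $Y$. Let $\Gamma^i$ be the union of the images of $\partial O_i$, and fix $y_0\in\partial O_1$. The membrane will be either $\Gamma^1\cup\Gamma^2$ or $\Gamma^1\cup\Gamma^2\cup\Gamma^3$.

Since $\sigma\equiv1$, the function $\cL v$ is the normal derivative of the periodic double layer potential with jump $v$. Thus $\cL$ is the hypersingular boundary operator. It is a self-adjoint elliptic pseudodifferential operator of order one \cite{HW}. It commutes with $\mathsf G$, and its kernel consists of the locally constant functions. Its block $\cL_{ij}$, acting from $\Gamma^j$ to $\Gamma^i$, is the same for both choices of the membrane.

\emph{Step 1: a Runge property.} Let $\Gamma=\Gamma^1\cup\Gamma^2\cup\Gamma^3$ and $j\in\{2,3\}$. Consider the functions $(\cL\psi)|_{\Gamma\setminus\Gamma^j}$, where $\psi$ is smooth, $\mathsf G$-invariant and supported on $\Gamma^j$. We claim that they are $C^\infty$-dense among the smooth invariant functions on $\Gamma\setminus\Gamma^j$ that have mean zero on each sphere.

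Let $\eta$ be a distribution on $\Gamma\setminus\Gamma^j$ that annihilates them. After averaging over $\mathsf G$, we may assume that $\eta$ is invariant. Then $\cL\eta=0$ on $\Gamma^j$. The double layer potential of $\eta$ is harmonic in the balls bounded by $\Gamma^j$ and has zero normal derivative there, so it is constant in each of them. By analyticity, it is constant in the connected exterior of the remaining balls. Hence $\cL\eta=0$ on all of $\Gamma$. By ellipticity $\eta$ is smooth, and therefore locally constant. The claim follows from the Hahn--Banach theorem.

\emph{Step 2: choice of the membrane.} On smooth invariant functions $\psi$ supported on $\Gamma^2$, consider the linear functionals
\begin{equation}\label{eq:funct}
\partial^\alpha(\cL_{12}\psi)(y_0)\quad(|\alpha|\le3),\qquad(\cL_{13}\cL_{32}\psi)(y_0),
\end{equation}
with derivatives taken in a chart of $\partial O_1$. By Step 1 with $j=3$, evaluation of $\cL_{13}$ at $y_0$ is a nonzero functional on invariant functions of mean zero. By Step 1 with $j=2$, the functionals \eqref{eq:funct} are then linearly independent.

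The last functional in \eqref{eq:funct} is the difference between the values of $(\cL^2\psi)(y_0)$ for the two possible membranes. Hence, for at least one of the two, the functionals $\partial^\alpha(\cL\psi)(y_0)$, $|\alpha|\le3$, and $(\cL^2\psi)(y_0)$ are linearly independent. We fix such a membrane.

Take the invariant function that equals $|y-y_0|^6$ on $\partial O_1$ and vanishes off $\Gamma^1$, and add a suitable $\psi$. This gives a smooth invariant $V$ such that
\begin{equation}\label{eq:jets}
V=O(|y-y_0|^6),\qquad\cL V=O(|y-y_0|^4),\qquad(\cL^2V)(y_0)=2 .
\end{equation}

\emph{Step 3: the time dependence.} Finite sums of invariant eigenfunctions of $\cL$ are $C^\infty$-dense among smooth invariant functions. The conditions \eqref{eq:jets} amount to finitely many continuous linear constraints. After a finite-dimensional correction, we may therefore approximate $V$ in $C^6$ by such a sum while keeping \eqref{eq:jets} exactly. A close enough approximation, again denoted by $V$, satisfies $V\ge\frac12|y-y_0|^6$ on $\partial O_1$.

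The function $e^{-t\cL}V$ is now defined and smooth for all real $t$. It is invariant, so it is orthogonal to $\n$. By Taylor's formula, near $(0,y_0)$,
\[
e^{-t\cL}V=V+t^2+O\big(|t|\,|y-y_0|^4+t^2|y-y_0|+|t|^3\big).
\]
The error is $o(t^2+|y-y_0|^6)$. On the rest of $\partial O_1$, the function $V$ is bounded below by a positive constant. So the two-sided bound of Lemma~\ref{lm:profile} holds on $\partial O_1$ for small $|t|$.

Finally, let $P$ be $e^{-t\cL}V$ plus a large constant on each sphere other than $\partial O_1$. Such constants lie in the kernel of $\cL$ and are orthogonal to $\n$. This $P$ has all the required properties. \qed

\end{document}
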